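\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\Af{\mathbb{A}}
\def\FF{\mathbf{F}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\Bir{\mathrm{Bir}}

\title{Finite collineation groups that become conjugate in the Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\geqslant 5$ be an odd prime power. We prove that all faithful representations of $\SL_2(\FF_q)$ of a given dimension are equivariantly birational, up to an automorphism of the group. In particular, one conjugacy class in a Cremona group can contain arbitrarily many primitive collineation groups that are not projectively equivalent.
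\end{abstract}

\maketitle

We work over $\CC$, and varieties are irreducible.

\section{Introduction}

Take two isomorphic finite subgroups of $\PGL_{n+1}(\CC)$. When are they conjugate in the Cremona group $\Bir(\PP^n)$?

For primitive groups in dimension three, birational maps give nothing new. Cheltsov and Shramov proved in \cite{CS} that $\PP^3$ is $G$-birationally rigid for every primitive group $G$ other than $\mathfrak{A}_5$ and $\mathfrak{S}_5$. Each of these two groups gives two classes of primitive subgroups, which are told apart by the fixed points of abelian subgroups. So non-conjugate primitive subgroups of $\PGL_4(\CC)$ stay non-conjugate in $\Bir(\PP^3)$. Rigid actions on $\PP^4$, $\PP^5$ and $\PP^7$ were found by Cheltsov, Mangolte and Shramov \cite{CMS}. Many other linear actions in small dimension were distinguished by Tschinkel, Yang and Zhang \cite{TYZ}.

A conjecture of Katsylo points in the opposite direction. For a finite group, it says that faithful representations of the same dimension are equivariantly birational, see \cite[Conjecture~1.2]{RY02}. Reichstein and Youssin \cite{RY02} classified the representations of abelian groups up to birational equivalence, and found that the conjecture fails for some of them. It was left open for many other finite groups, see \cite{RV}. The usual tool, the no-name lemma, requires a faithful proper direct summand, so it does not apply to irreducible representations.

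In this paper we solve the conjugacy problem, in all dimensions, for an infinite series of quasi-simple groups. Say that a subgroup of $\PGL_{n+1}(\CC)$ is \emph{liftable} if it is the isomorphic image of a subgroup of $\mathrm{GL}_{n+1}(\CC)$.

\begin{theorem}\label{theorem:main}
Let $q\geqslant 5$ be an odd prime power, $q\neq 9$, and let $G_1$ and $G_2$ be subgroups of $\PGL_{n+1}(\CC)$.
\begin{itemize}
\item[(i)] If $G_1\cong G_2\cong\SL_2(\FF_q)$, then $G_1$ and $G_2$ are conjugate in $\Bir(\PP^n)$.
\item[(ii)] If $G_1\cong G_2\cong\PSL_2(\FF_q)$ and $G_1$ is not liftable, then $G_1$ and $G_2$ are conjugate in $\Bir(\PP^n)$ if and only if $G_2$ is not liftable.
\end{itemize}
\end{theorem}

This follows from a more precise result. We write $X\approx Y$ if there is a birational map $X\dashrightarrow Y$ that commutes with the action of the group; twisting by automorphisms of the group is not allowed. Factors $\Af^m$ and $\PP^m$ always carry the trivial action. A representation of $\SL_2(\FF_q)$ is called \emph{odd} or \emph{even} if the matrix $-1$ acts on it as $-1$ or $1$, respectively. Let $d$ be the even one of the two numbers $\frac{q\pm1}{2}$. The smallest faithful representations of $\SL_2(\FF_q)$ have dimension $d$. There are two of them, and they are exchanged by an outer automorphism.

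\begin{theorem}\label{theorem:Katsylo}
Let $q\geqslant 5$ be an odd prime power, and let $V$ be a faithful representation of $\SL_2(\FF_q)$ of dimension $N$. Then there is a faithful representation $\Omega$ of dimension $d$ such that
$$
V\approx\Omega\times\Af^{N-d}.
$$
If $V$ is odd, then also $\PP(V)\approx\PP(\Omega)\times\PP^{N-d}$. If $N\geqslant q-1$, then these assertions hold for both choices of $\Omega$.
\end{theorem}

Thus Katsylo's conjecture holds for $\SL_2(\FF_q)$ in every dimension $N\geqslant q-1$, and in the remaining dimensions it holds up to an automorphism of the group. The automorphism cannot be dropped in general, see Remark~\ref{remark:sharp}. As far as we know, such a classification was not available for any infinite series of finite quasi-simple groups. Here are two consequences.

\begin{corollary}\label{corollary:primitive}
For a prime $q\geqslant 5$, the group $\PGL_{q-1}(\CC)$ contains $\lfloor\frac{q+1}{4}\rfloor$ pairwise non-conjugate primitive simple subgroups that are all conjugate in $\Bir(\PP^{q-2})$.
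\end{corollary}

In particular, the picture obtained in \cite{CS} for $\PP^3$ already breaks down for the Klein group acting on $\PP^5$.

\begin{corollary}\label{corollary:quotient}
Under the assumptions of Theorem~\ref{theorem:Katsylo}, the birational type of the quotient $V/\SL_2(\FF_q)$ depends only on $q$ and $N$.
\end{corollary}

The first step of the proof applies to every simple group.

\begin{theorem}\label{theorem:simple}
Let $G$ be a finite non-abelian simple group, and let $\Omega$ be a non-trivial representation of $G$ of the smallest dimension. Suppose that a representation $V$ of $G$ either has two non-trivial irreducible summands, or has a summand induced from a representation of dimension at least $2$ of a proper subgroup. Then $V\approx\Omega\times\Af^{\dim V-\dim\Omega}$.
\end{theorem}

For classical groups of large rank over large fields, most irreducible representations are induced, see \cite{HHM}. The difficulty lies in the primitive ones, such as the cuspidal representations of $\SL_2(\FF_q)$.

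Our results fall short of a general classification. We do not decide which groups make $\PP^n$ equivariantly birationally rigid for $n\geqslant 4$, which is asked in \cite{CMS}. We also do not classify the liftable subgroups isomorphic to $\PSL_2(\FF_q)$; for instance, our construction does not apply to the Steinberg representation.

The proof of Theorem~\ref{theorem:Katsylo} goes as follows. The dimensions of the two halves of a Weil representation differ by one. Using this, we realize every odd irreducible representation $V$ of dimension $q\pm1$ as a space of matrices of size $\frac{q+1}{2}\times\frac{q-1}{2}$. Taking kernels gives an equivariant rational map from $\PP(V)$ with linear fibers. This is the double bundle construction of Bogomolov and Katsylo \cite{BK}. It usually requires two checks: that a general matrix has maximal rank, and that the kernel map is dominant. We show that the second check can be omitted. For the first one, we combine the identities of Flanders \cite{Fl} and Atkinson \cite{At} for spaces of matrices of bounded rank with the going-down theorem of Koll\'ar and Szab\'o. This reduces the question to counting the points of a conic over $\FF_q$.

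In \S\ref{section:linear} we study rational maps with linear fibers and prove Theorem~\ref{theorem:simple}. In \S\ref{section:rank} we establish the criterion for maximal rank, and in \S\ref{section:SL2} we apply it to $\SL_2(\FF_q)$. The remaining results are proved in \S\ref{section:proof}.

\section{Rational maps with linear fibers}\label{section:linear}

We use the no-name lemma in the following form, which is Hilbert's Theorem~90 for the general linear group (cf.~\cite{BK}).

\begin{lemma}\label{lemma:no-name}
Let a finite group act faithfully on a variety $B$, and let $\EE$ be an equivariant vector bundle of rank $k$ on $B$. Then $\EE$ has $k$ invariant rational sections that form a basis at a general point. In particular, $\EE\approx B\times\Af^k$ and $\PP(\EE)\approx B\times\PP^{k-1}$.
\end{lemma}

In the next three statements, $G$ is a finite group, $Z$ is a central subgroup of $G$, and $\Gamma=G/Z$. We fix representations $V$ and $\Omega$ of $G$, of dimensions $N$ and $d$, on which $Z$ acts by one and the same character. We assume that $\Gamma$ acts faithfully on $\PP(\Omega)$. Projectivizations parametrize lines, so that $V\otimes\OO(1)$ is a $\Gamma$-equivariant bundle on $\PP(\Omega)$.

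\begin{lemma}\label{lemma:summand}
If $\Omega$ is a direct summand of $V$, then $\PP(V)\approx\PP(\Omega)\times\PP^{N-d}$.
\end{lemma}

\begin{proof}
Write $V=\Omega\oplus V'$. The complement to $\PP(V')$ in $\PP(V)$ is the total space of the bundle $V'\otimes\OO(1)$ on $\PP(\Omega)$. Apply Lemma~\ref{lemma:no-name}.
\end{proof}

\begin{lemma}\label{lemma:cone}
If $\PP(V)\approx\PP(\Omega)\times\PP^{N-d}$, then $V\approx\Omega\times\Af^{N-d}$.
\end{lemma}

\begin{proof}
The tautological bundles of $\PP(V)$ and $\PP(\Omega)$ give two $G$-equivariant line bundles $\mathcal{L}_1$ and $\mathcal{L}_2$ on a common invariant open subset. Their total spaces are equivariantly birational to $V$ and $\Omega\times\Af^{N-d}$. The group $Z$ acts trivially on $\mathcal{L}_1^\vee\otimes\mathcal{L}_2$, so this bundle has a non-zero invariant rational section by Lemma~\ref{lemma:no-name}. It gives the required map.
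\end{proof}

Note that the only assumption on the base in the following result is that the action on it is faithful.

\begin{proposition}\label{proposition:linear}
Let $\pi\colon\PP(V)\dashrightarrow B$ be a dominant $\Gamma$-equivariant rational map, where $\Gamma$ acts faithfully on $B$. Suppose that the closure of a general fiber of $\pi$ is a linear subspace of dimension $k-1$, and $k\geqslant d$. Then
$$
\PP(V)\approx\PP(\Omega)\times\PP^{N-d}.
$$
\end{proposition}

\begin{proof}
We freely replace $B$ by invariant dense open subsets. The fibers of $\pi$ define a $G$-invariant subbundle $\EE\subset V\times B$ of rank $k$, and $\PP(V)\approx\PP(\EE)$.

The bundle $\Omega^\vee\otimes\EE$ is $\Gamma$-equivariant, so it has a basis of invariant sections. Since $k\geqslant d$, a general linear combination of them is an equivariant embedding $\Omega\times B\hookrightarrow\EE$. Averaging a projection onto its image, we obtain an invariant complement $\EE'$. An open subset of $\PP(\EE)$ is then the total space of the $\Gamma$-equivariant bundle $\EE'\boxtimes\OO(1)$ on $B\times\PP(\Omega)$. By Lemma~\ref{lemma:no-name},
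\begin{equation}\label{equation:first}
\PP(V)\approx B\times\PP(\Omega)\times\Af^{k-d}.
\end{equation}

Let $U\subset\PP(V)$ be a dense open subset on which $\pi$ is a smooth morphism whose non-empty fibers are open subsets of linear subspaces. Call a linear subspace $\Lambda\subset\PP(V)$ of dimension $N-k$ \emph{transverse} if it meets some fiber transversally at a point of $U$. This is a non-empty open condition. If $\Lambda$ is transverse, then $\pi\colon\Lambda\cap U\to B$ is dominant and generically finite. Its fibers are open subsets of linear subspaces, so it is birational.

By Lemma~\ref{lemma:no-name}, the bundle $V\otimes\OO(1)$ on $\PP(\Omega)$ has a basis of invariant rational sections. Let $s_0,\ldots,s_{N-k}$ be general linear combinations of them with constant coefficients. For a general $w\in\PP(\Omega)$, the values $s_i(w)$ span a transverse subspace. Therefore, the formula
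$$
\big(w,[\lambda_0:\ldots:\lambda_{N-k}]\big)\mapsto\Big(w,\pi\big(\textstyle\sum\lambda_is_i(w)\big)\Big)
$$
shows that $\PP(\Omega)\times\PP^{N-k}\approx\PP(\Omega)\times B$. Together with \eqref{equation:first}, this proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:simple}]
Put $d=\dim\Omega$. By Lemma~\ref{lemma:no-name}, it suffices to prove the assertion for some faithful summand of $V$. If $V_1$ and $V_2$ are non-trivial, then $\dim V_2\geqslant d$, and the same lemma gives
$$
V_1\oplus V_2\approx V_1\times\Af^{\dim V_2}\approx V_1\times\Omega\times\Af^{\dim V_2-d}\approx\Omega\times\Af^{\dim V_1+\dim V_2-d}.
$$

Now let $V=V_1\oplus\ldots\oplus V_k$, where $k\geqslant 2$, the group $G$ permutes the summands transitively, and $\dim V_i\geqslant 2$. The permutation representation of degree $k$ is non-trivial, so $k\geqslant d$. The projection
$$
\PP(V)\dashrightarrow\PP(V_1)\times\ldots\times\PP(V_k)
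$$
has linear fibers of dimension $k-1$, and $G$ acts faithfully on its target. Apply Proposition~\ref{proposition:linear} and Lemma~\ref{lemma:cone} with trivial $Z$.
\end{proof}

\section{Matrices of non-maximal rank}\label{section:rank}

Let $V$, $Y_1$ and $Y_2$ be finite-dimensional vector spaces, and let $T$ be a trilinear form on $V\times Y_1\times Y_2$. For $x\in V$, denote by $T_x$ the bilinear form $T(x,\cdot,\cdot)$, and let $\rho$ be the maximal rank of these forms. Throughout this section we assume that
$$
\rho<\min\{\dim Y_1,\dim Y_2\}.
$$
We say that a pair of non-zero vectors $(y_1,y_2)\in Y_1\times Y_2$ is \emph{special} if $T(\cdot,y_1,y_2)=0$ and the subspace
\begin{equation}\label{equation:cross}
T(\cdot,y_1,Y_2)+T(\cdot,Y_1,y_2)\subset V^\vee
\end{equation}
has dimension at most $\rho$. Both conditions are closed. If $T$ is written as a matrix of linear forms on $V$ and the $y_i$ are basis vectors, then \eqref{equation:cross} is the span of the entries of one row and one column.

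\begin{lemma}[{cf. \cite{Fl,At}}]\label{lemma:Flanders}
Suppose that $T_x$ has rank $\rho$. Let $y_1$ and $y_2$ be non-zero vectors in its left and right kernels. Then the pair $(y_1,y_2)$ is special.
\end{lemma}

\begin{proof}
Choose $e_1,\ldots,e_\rho\in Y_1$ and $f_1,\ldots,f_\rho\in Y_2$ such that $(T_x(e_i,f_j))$ is the identity matrix. For $v\in V$, put $\beta_i(v)=T(v,e_i,y_2)$ and $\gamma_i(v)=T(v,y_1,f_i)$. Consider the matrix of $T_{x+tv}$ with respect to $e_1,\ldots,e_\rho,y_1$ and $f_1,\ldots,f_\rho,y_2$. Its determinant vanishes for all $t$. The coefficient of $t$ gives $T(v,y_1,y_2)=0$, and then the coefficient of $t^2$ gives
\begin{equation}\label{equation:isotropic}
\sum_{i=1}^{\rho}\beta_i(v)\gamma_i(v)=0.
\end{equation}
The first equality holds for all pairs of vectors in the two kernels. Hence \eqref{equation:cross} is spanned by the forms $\beta_i$ and $\gamma_i$, and its dimension is the rank of the linear map $(\beta,\gamma)\colon V\to\CC^{2\rho}$. By \eqref{equation:isotropic}, the image of this map is isotropic for a non-degenerate quadratic form. So its dimension is at most $\rho$.
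\end{proof}

We need the going-down theorem.

\begin{theorem}[{Koll\'ar--Szab\'o, \cite[Proposition~A.2]{RY00}}]\label{theorem:going-down}
Let $A$ be a finite abelian group, and let $X\dashrightarrow Y$ be an $A$-equivariant rational map, where $Y$ is projective. If $A$ fixes a smooth point of $X$, then it fixes a point of $Y$.
\end{theorem}

\begin{proposition}\label{proposition:rank}
Suppose that a finite abelian group $A$ acts linearly on $V$, $Y_1$ and $Y_2$ and preserves $T$. Then there is a special pair that consists of eigenvectors of $A$.
\end{proposition}

\begin{proof}
Sending $x$ to the two kernels of $T_x$, we get an $A$-equivariant rational map from $V$ to a product of two Grassmannians. Let $Y$ be the closure of its image. By Lemma~\ref{lemma:Flanders} and continuity, for every $(K_1,K_2)\in Y$ all pairs of non-zero vectors in $K_1\times K_2$ are special. Since $A$ fixes $0\in V$, Theorem~\ref{theorem:going-down} provides a point of $Y$ such that $K_1$ and $K_2$ are $A$-invariant. These subspaces are non-zero, so they contain eigenvectors.
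\end{proof}

\section{The group $\SL_2(\FF_q)$}\label{section:SL2}

From now on, $q\geqslant 5$ is an odd prime power, $G=\SL_2(\FF_q)$, $Z=\{\pm1\}$, and $\Gamma=\PSL_2(\FF_q)$. The group $G$ is perfect, and $Z$ is its only non-trivial proper normal subgroup. Put $r=\frac{q-1}{2}$. Then $d=r$ if $q\equiv1\bmod 4$, and $d=r+1$ if $q\equiv 3\bmod 4$.

Let us recall the classical description of the representations of $G$, see \cite{Ta}, \cite{Ge} and \cite[\S5.2]{FH}. For a non-trivial additive character $\psi$ of $\FF_q$, the Weil representation $W^\psi$ is realized in the space of functions $f\colon\FF_q\to\CC$. The abelian subgroup $A\subset G$ of upper unitriangular matrices acts by
\begin{equation}\label{equation:unipotent}
\begin{pmatrix}1&t\\0&1\end{pmatrix}\colon f(a)\mapsto\psi(ta^2)f(a).
\end{equation}
The functions with $f(-a)=\pm f(a)$ form irreducible subrepresentations $W_+^\psi$ and $W_-^\psi$ of dimensions $r+1$ and $r$. The one of dimension $d$ is an odd representation, and the other one is even.

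For $e\in\FF_q^\times$, put $\psi'(t)=\psi(-et)$ and $E=\FF_q[j]/(j^2-e)$. If $z=a+bj\in E$, we write $\bar z=a-bj$. The norm of $z$ is $z\bar z=a^2-eb^2$. Identify $W^\psi\otimes W^{\psi'}$ with the space of functions on $E$. The action of $G$ on it commutes with the action of the group $C\subset E^\times$ of elements of norm $1$. So, for every character $\theta$ of $C$, the space
$$
V_\theta=\big\{x\colon E\to\CC\ \big|\ x(cz)=\theta(c)x(z)\text{ for all }c\in C,\ z\in E\big\}
$$
is a representation of $G$. The matrix $-1$ acts on it as $\theta(-1)$. Every odd irreducible representation of $G$ is one of the following:
\begin{itemize}
\item one of the two odd representations of dimension $d$;
\item a \emph{principal series} representation $V_\theta$ of dimension $q+1$, where $e=1$, $\theta(-1)=-1$ and $\theta^2\neq1$;
\item a \emph{cuspidal} representation $V_\theta$ of dimension $q-1$, where $e$ is a non-square, $\theta(-1)=-1$ and $\theta^2\neq1$.
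\end{itemize}
In each of the last two series, the only isomorphisms are $V_\theta\cong V_{\theta^{-1}}$. Let $\alpha$ be the automorphism of $G$ given by conjugation with a matrix of non-square determinant. It exchanges the two representations of dimension $d$ and preserves the isomorphism classes of the other representations in the list.

Fix a representation $V=V_\theta$ in one of the last two series. The projection to $W_+^\psi\otimes W_-^{\psi'}$ gives a $G$-invariant trilinear form $T$ on $V\times Y_1\times Y_2$, where
$$
Y_1=\big(W_+^\psi\big)^\vee,\qquad Y_2=\big(W_-^{\psi'}\big)^\vee.
$$
Evaluations at representatives of the classes $a\in\FF_q/\pm1$ and $b\in\FF_q^\times/\pm1$ are bases of $Y_1$ and $Y_2$. In these bases $T$ is a matrix of size $(r+1)\times r$. Up to a common constant, its entries are the linear forms
\begin{equation}\label{equation:entries}
m_{a,b}(x)=x(a+bj)-x(a-bj).
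\end{equation}
Let $\rho$ be the rank of $T_x$ for a general $x\in V$.

\begin{lemma}\label{lemma:principal}
If $V$ is a principal series representation, then $\rho=r$.
\end{lemma}

\begin{proof}
The group $C$ acts simply transitively on the set $\FF_q^\times(1+j)$. Take $x\in V$ whose support is this set. Then $m_{a,b}(x)\neq0$ if and only if $a=\pm b$.
\end{proof}

The cuspidal case is the main one.

\begin{proposition}\label{proposition:cuspidal}
If $V$ is a cuspidal representation, then $\rho=r$.
\end{proposition}

\begin{proof}
Here $E\cong\FF_{q^2}$, and $C$ is cyclic of order $q+1$. The space $V$ is the direct sum of the lines $V^\nu$, $\nu\in\FF_q^\times$, where $V^\nu$ consists of the functions supported on the elements of norm $\nu$. For $z=a+bj$, formula \eqref{equation:entries} reads
$$
m_{a,b}(x)=\big(1-\theta(\bar z/z)\big)x(z).
$$
Call $a^2-eb^2$ the \emph{norm} of the entry $m_{a,b}$. An entry of norm $\nu$ vanishes on $V^{\nu'}$ for all $\nu'\neq\nu$. Hence non-zero entries with distinct norms are linearly independent.

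Let us locate the zero entries. The map $u\mapsto\frac{u-j}{u+j}$ is a bijection from $\FF_q$ to $C\setminus\{1\}$. Let $S\subset\FF_q$ be the preimage of $\ker\theta$. Then $m_{a,b}=0$ if and only if $a/b\in S$. We have $S=-S$, and $0\notin S$ because $\theta(-1)=-1$. Write $|S|=2h$. The order of $\theta$ is even and different from $2$, so that
\begin{equation}\label{equation:h}
2h=|\ker\theta|-1\leqslant\frac{q+1}{4}-1=\frac{r-1}{2}.
\end{equation}

Suppose that $\rho<r$. By \eqref{equation:unipotent}, the group $A$ acts on the basis vectors of $Y_1$ by pairwise distinct characters, and the same holds for $Y_2$. So all eigenvectors of $A$ in these spaces are proportional to basis vectors. By Proposition~\ref{proposition:rank}, there is a zero entry $m_{a_0,b_0}$ such that the entries of its row and its column together span a space of dimension at most $\rho$.

Since $a_0/b_0\in S$, we have $a_0\neq 0$. The column of $m_{a_0,b_0}$ contains $r+1-h$ non-zero entries, and their norms are distinct. Its row contains $r-h$ non-zero entries, and their norms are distinct as well. The entries $m_{a,b_0}$ and $m_{a_0,b}$ have the same norm if and only if
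\begin{equation}\label{equation:conic}
a^2+eb^2=a_0^2+eb_0^2.
\end{equation}

We claim that the right hand side of \eqref{equation:conic} is not zero. Otherwise $z_0=a_0+b_0j$ satisfies $z_0^2=2a_0b_0j$, so that $(\bar z_0/z_0)^2=-1$. This gives $\theta(\bar z_0/z_0)^2=-1$, while $\theta(\bar z_0/z_0)=1$ because $m_{a_0,b_0}=0$.

Thus \eqref{equation:conic} defines a non-degenerate conic, which has at most $q+1$ points over $\FF_q$. Consider its points with $b\neq0$ up to the signs of $a$ and $b$. At most one class has $a=0$, and it consists of two points. Every other class consists of four points. So there are at most $\frac{q+3}{4}=\frac r2+1$ classes. One of them is the class of $(a_0,b_0)$, which corresponds to a zero entry. Hence at most $\frac r2$ norms occur both among the non-zero entries of the row and among those of the column. Using \eqref{equation:h}, we get
$$
\rho\geqslant(r+1-h)+(r-h)-\frac r2\geqslant r+\frac32,
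$$
which contradicts our assumption.
\end{proof}

\begin{corollary}\label{corollary:irreducible}
Let $V$ be an odd irreducible representation of $G$ of dimension $N$. Then $\PP(V)\approx\PP(\Omega)\times\PP^{N-d}$ for some odd representation $\Omega$ of dimension $d$.
\end{corollary}

\begin{proof}
We may assume that $N=q\pm1$, so that $N\geqslant 2r$. By Lemma~\ref{lemma:principal} and Proposition~\ref{proposition:cuspidal}, the left kernel of $T_x$ is one-dimensional for a general $x$. This gives a $\Gamma$-equivariant rational map
$$
\pi\colon\PP(V)\dashrightarrow\PP(Y_1),
$$
whose target has dimension $r$. Let $B$ be the closure of its image. Since $Y_1$ is irreducible, $\Gamma$ has no fixed points in $B$. As $\Gamma$ is simple, it acts faithfully on $B$. On the locus where $T_x$ has rank $r$, the fiber of $\pi$ over $y$ is cut out by the equations $T(x,y,\cdot)=0$, which are linear in $x$. So the closure of a general fiber is a linear subspace of dimension $k-1$, where $k=N-\dim B$.

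If $k\geqslant d$, the assertion follows from Proposition~\ref{proposition:linear}. Suppose that $k<d$. Since $k\geqslant 2r-\dim B\geqslant r$ and $d\leqslant r+1$, we get $d=r+1$ and $B=\PP(Y_1)$. Then $\Omega=Y_1$ is an odd representation of dimension $d$. We have $\PP(V)\approx\PP(\EE)$, where $\EE$ is the subbundle of $V\otimes\OO$ defined by the fibers of $\pi$ over an invariant open subset of $\PP(\Omega)$. The bundle $\EE\otimes\OO(1)$ is $\Gamma$-equivariant, so the assertion follows from Lemma~\ref{lemma:no-name}.
\end{proof}

\begin{example}
Let $q=5$ and $N=4$. Then $\Gamma\cong\mathfrak{A}_5$ is the primitive subgroup of $\PGL_4(\CC)$ that preserves a twisted cubic. The map $\pi$ is given by the quadrics through this curve, and its fibers are the secants. This is the map used in \cite[Example~2.6]{CS} to show that $\PP^3$ is not $\Gamma$-birationally rigid.
\end{example}

\section{Conjugacy in the Cremona group}\label{section:proof}

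We keep the notation of \S\ref{section:SL2}.

\begin{proof}[Proof of Theorem~\ref{theorem:Katsylo}]
Since $V$ is faithful, it has an odd irreducible summand $V_1$. The group $G$ acts faithfully on $V_1$, and $\Gamma$ acts faithfully on $\PP(V_1)$. By Lemma~\ref{lemma:no-name}, Corollary~\ref{corollary:irreducible} and Lemma~\ref{lemma:cone}, we have
$$
V\approx V_1\times\Af^{N-\dim V_1}\approx\Omega\times\Af^{N-d}.
$$
If $V$ is odd, then Lemma~\ref{lemma:summand}, applied to the summand $V_1$, also gives
$$
\PP(V)\approx\PP(V_1)\times\PP^{N-\dim V_1}\approx\PP(\Omega)\times\PP^{N-d}.
$$

It remains to compare $\Omega$ with its twist $\Omega^\alpha$. There is an odd representation $V_0$ of dimension $q-1$ such that $V_0^\alpha\cong V_0$: take the cuspidal representation attached to a faithful character of $C$. Twisting the equivalence of Corollary~\ref{corollary:irreducible} for $V_0$ by $\alpha$, we obtain
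$$
\PP(\Omega)\times\PP^{q-1-d}\approx\PP(V_0)\approx\PP(\Omega^\alpha)\times\PP^{q-1-d}.
$$
By Lemma~\ref{lemma:cone}, also $\Omega\times\Af^{q-1-d}\approx V_0\approx\Omega^\alpha\times\Af^{q-1-d}$. Multiplying by $\Af^{N-q+1}$ gives the last assertion.
\end{proof}

The representations $\Omega$ and $\Omega^\alpha$ have the same image in $\mathrm{GL}_d(\CC)$. So Theorem~\ref{theorem:Katsylo} implies Corollary~\ref{corollary:quotient}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Since $q\neq9$, the group $G$ is the universal central extension of $\Gamma$. Hence every action of $G$ or $\Gamma$ on $\PP^n$ comes from a representation $V$ of $G$ of dimension $n+1$. Write $V=V_-\oplus V_+$, where $V_-$ is odd and $V_+$ is even.

Suppose that the image of $G$ in $\PGL(V)$ is isomorphic to $G$. Then both summands are non-zero. An open subset of $\PP(V)$ is the total space of $V_-\otimes\OO(1)$ on $\PP(V_+)$. The bundle $\OO(1)$ on $\PP(V_+)$ has a non-zero invariant rational section. Indeed, either $V_+$ is a sum of trivial representations, or $\Gamma$ acts faithfully on $\PP(V_+)$ and Lemma~\ref{lemma:no-name} applies. Therefore,
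$$
\PP(V)\approx V_-\times\PP(V_+)\approx V_-\times\PP^{\dim V_+-1}\approx\Omega\times\Af^{n-d}
$$
by Lemma~\ref{lemma:no-name} and Theorem~\ref{theorem:Katsylo}. Both choices of $\Omega$ give the same group of transformations of the last variety. This proves (i).

Now suppose that the image is isomorphic to $\Gamma$. Then $V$ is either even or odd, and a non-liftable subgroup comes from an odd representation. By Theorem~\ref{theorem:Katsylo}, all such subgroups are conjugate in $\Bir(\PP^n)$.

To prove the converse, take a quaternion subgroup of order $8$ in $G$. Since $-1$ is a commutator in this subgroup, it has no eigenvectors in an odd representation. So its image in $G_1$ is an abelian group without fixed points in $\PP^n$. On the other hand, every abelian subgroup of a liftable group has a fixed point. By Theorem~\ref{theorem:going-down}, the group $G_1$ is not conjugate in $\Bir(\PP^n)$ to a liftable subgroup. This proves (ii).
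\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:primitive}]
There are $\lfloor\frac{q+1}{4}\rfloor$ odd cuspidal representations of dimension $q-1$. They are primitive: for prime $q$ the group $G$ is generated by elements of order $q$, so it cannot act non-trivially on a set of fewer than $q$ elements. Every automorphism of $\Gamma$ is induced by an element of $\PGL_2(\FF_q)$, and so preserves each of these representations. As $G$ has no non-trivial characters, their images in $\PGL_{q-1}(\CC)$ are pairwise non-conjugate. They are conjugate in $\Bir(\PP^{q-2})$ by Theorem~\ref{theorem:Katsylo}.
\end{proof}

\begin{remark}\label{remark:sharp}
If $q=5$, then $\Omega\not\approx\Omega^\alpha$. To see this, associate with a smooth projective surface $X$ with a faithful action of $G$ the following curves: the $G$-invariant irreducible curves that are pointwise fixed by $-1$, and the curves $\PP(T_PX)$ for the $G$-fixed points $P$. The set of their equivariant isomorphism classes does not change under the blow up of an orbit, so it is a birational invariant. For the projective closure of the plane $\Omega$, this set consists of the class of $\PP(\Omega)$. The curves $\PP(\Omega)$ and $\PP(\Omega^\alpha)$ are not equivariantly isomorphic, because $\Omega\not\cong\Omega^\alpha$ and $G$ is perfect.
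\end{remark}

\begin{thebibliography}{RY00}

\bibitem[At]{At} M.~Atkinson, \emph{Primitive spaces of matrices of bounded rank. II}, J. Austral. Math. Soc. Ser.~A \textbf{34} (1983), 306--315.

\bibitem[BK]{BK} F.~Bogomolov, P.~Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem[CMS]{CMS} I.~Cheltsov, F.~Mangolte, C.~Shramov, \emph{On $G$-birational rigidity of projective spaces}, arXiv:2604.20427.

\bibitem[CS]{CS} I.~Cheltsov, C.~Shramov, \emph{Finite collineation groups and birational rigidity}, Selecta Math. \textbf{25} (2019), no.~71.

\bibitem[Fl]{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem[FH]{FH} W.~Fulton, J.~Harris, \emph{Representation theory. A first course}, Springer, 1991.

\bibitem[Ge]{Ge} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

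\bibitem[HHM]{HHM} G.~Hiss, W.~Husen, K.~Magaard, \emph{Imprimitive irreducible modules for finite quasisimple groups}, Mem. Amer. Math. Soc. \textbf{234} (2015).

\bibitem[RV]{RV} Z.~Reichstein, A.~Vistoli, \emph{Birational isomorphisms between twisted group actions}, arXiv:math/0504306.

\bibitem[RY00]{RY00} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[RY02]{RY02} Z.~Reichstein, B.~Youssin, \emph{A birational invariant for algebraic group actions}, Pacific J. Math. \textbf{204} (2002), 223--246.

\bibitem[Ta]{Ta} S.~Tanaka, \emph{Construction and classification of irreducible representations of special linear group of the second order over a finite field}, Osaka J. Math. \textbf{4} (1967), 65--84.

\bibitem[TYZ]{TYZ} Yu.~Tschinkel, K.~Yang, Zh.~Zhang, \emph{Equivariant birational geometry of linear actions}, arXiv:2302.02296.

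\end{thebibliography}

\end{document}
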